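\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\dist}{d_S}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{frontmatter}

\title{A short proof of the Braun--Etzion--Vardy bound\\ without characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pai recently used character theory to prove the conjecture of Braun, Etzion
and Vardy that linear subspace codes in $\PP_2(n)$ have size at most $2^n$. We
give a proof of a few lines that needs only Euclidean length and the definition
of the determinant. The translates of a linear relation among the normalized
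indicators of the codewords yield a square system of equations, and the
determinant of this system is an odd integer.
\end{abstract}

\begin{keyword}
Linear subspace codes \sep Braun--Etzion--Vardy conjecture \sep
Linear algebra method
\MSC[2020] 94B60 \sep 51E20
\end{keyword}

\end{frontmatter}

%=====================================================================
\section{Introduction}
\label{sec:intro}
%=====================================================================
Write $\PP_q(n)$ for the set of subspaces of $\F_q^n$. In their work on random
network coding, K\"otter and Kschischang~\cite{KK} studied codes in this set
under the metric
\[
 \dist(X,Y)=\dim X+\dim Y-2\dim(X\cap Y).
\]
Braun, Etzion and Vardy~\cite{BEV} defined such a code to be \emph{linear} if
it can be made into an $\F_2$-vector space whose origin is the zero subspace
and whose translations preserve $\dist$. The $2^n$ coordinate subspaces of
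$\F_2^n$ are an example, and they conjectured that $\PP_2(n)$ contains no
larger one.

The conjecture was first verified for special classes: by Pai and
Rajan~\cite{PR} for codes containing the ambient space, by Basu and
Kashyap~\cite{BK} for codes closed under intersection, and by Basu~\cite{Basu}
for equidistant codes. Basu also showed that the bound $2^n$ can fail for each
$q>2$. The full conjecture was proved by Pai~\cite{Pai}, whose introduction
describes further partial results.

\begin{theorem}[Pai]
\label{thm:intro}
If $\C$ is a linear subspace code in $\PP_2(n)$, then $|\C|\le 2^n$.
\end{theorem}

The proof in~\cite{Pai}, the only earlier one we know of, shows that the
normalized indicator vectors of the codewords are linearly independent. It
diagonalizes their Gram matrix using the characters of the code, converts a
zero eigenvalue into a linear relation with character coefficients, extracts
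the rational part of that relation in $\mathbb Q(\sqrt2)$, and reaches a
contradiction modulo~$2$.

We give a simpler proof, in which characters, eigenvalues and the passage to
rational parts all disappear. It starts from an arbitrary linear relation.
Translating a linear combination by a codeword does not change its length, so
every translate of the relation is again a relation. Adding up the coordinates
of each translate gives $|\C|$ equations in the $|\C|$ coefficients. This
system has odd determinant, so the coefficients vanish.

The normalized indicators, and the idea of looking at parity after summing
coordinates, are taken from~\cite{Pai}. Bounding a family through the
independence of its incidence vectors goes back to Bose's proof of Fisher's
inequality~\cite{Bose}. Our determinant lemma is an arithmetic variant of the
observation, used by Leinster~\cite[Section~2]{Leinster}, that
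$\det(t^{d(x,y)})$ has constant term $1$ for a graph metric $d$. What is new is
the translation step, which leads from a relation directly to this determinant.
The proof relies on no result from these papers.

Section~\ref{sec:prelim} gives the definition, Section~\ref{sec:proof} the
proof, and Section~\ref{sec:remarks} a more general statement that the same
proof yields.

%=====================================================================
\section{Preliminaries on linear subspace codes}
\label{sec:prelim}
%=====================================================================
The zero subspace is denoted by $0$.

\begin{definition}[\cite{BEV}]
A \emph{linear subspace code} is a set $\C\subseteq\PP_q(n)$ containing $0$,
together with an abelian group law $\boxplus$ on $\C$ with identity $0$, such
that $Y\boxplus Y=0$ and
\begin{equation}
 \dist(X\boxplus Y,\,Z\boxplus Y)=\dist(X,Z)
 \label{eq:invariance}
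\end{equation}
for all $X,Y,Z\in\C$.
\end{definition}

Since $\dist(W,0)=\dim W$ for every subspace $W$, putting $Z=Y$ in
\eqref{eq:invariance} gives the identity of \cite[Lemma~6]{BEV}:
\begin{equation}
 \dim(X\boxplus Y)=\dist(X,Y).
 \label{eq:dim}
\end{equation}

%=====================================================================
\section{Proof of the bound over $\F_2$}
\label{sec:proof}
%=====================================================================
Let $V=\F_2^n$, and give $\R^V$ its usual inner product. For a subspace $X$ of
$V$ with indicator function $\mathbf 1_X$, put
$u_X=2^{-\dim X/2}\,\mathbf 1_X\in\R^V$. Counting the elements of $X\cap Z$ and
of $X$, we find
\begin{equation}
 \langle u_X,u_Z\rangle=2^{-\dist(X,Z)/2},
 \qquad
 \sum_{v\in V}u_X(v)=2^{\dim X/2}.
 \label{eq:count}
\end{equation}

\begin{lemma}
\label{lem:odd}
For any nonempty set $\C\subseteq\PP_2(n)$, the determinant of the matrix
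$\bigl(2^{\dist(X,Y)/2}\bigr)_{X,Y\in\C}$ is an odd integer.
\end{lemma}

\begin{proof}
The determinant is $\sum_\sigma\sgn(\sigma)\,2^{e(\sigma)}$, where $\sigma$
runs over the permutations of $\C$ and
\[
 e(\sigma)=\frac12\sum_{X\in\C}\dist(X,\sigma X)
          =\sum_{X\in\C}\bigl(\dim X-\dim(X\cap\sigma X)\bigr).
\]
The first expression shows that $e(\sigma)>0$ unless $\sigma$ is the identity,
and the second that $e(\sigma)$ is an integer. So the identity contributes $1$
and every other term is even.
\end{proof}

\begin{theorem}
\label{thm:main}
If $\C$ is a linear subspace code in $\PP_2(n)$, then the vectors $u_X$,
$X\in\C$, are linearly independent. In particular $|\C|\le\dim\R^V=2^n$.
\end{theorem}

\begin{proof}
Suppose that $\sum_{X\in\C}a_Xu_X=0$ with $a_X\in\R$, and let $Y\in\C$. By
\eqref{eq:invariance} and \eqref{eq:count},
\[
 \Bigl\|\sum_{X}a_X\,u_{X\boxplus Y}\Bigr\|^2
 =\sum_{X,Z}a_Xa_Z\,2^{-\dist(X,Z)/2}
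 =\Bigl\|\sum_{X}a_X\,u_X\Bigr\|^2=0 .
\]
Hence $\sum_X a_Xu_{X\boxplus Y}$ is the zero vector. Adding up its coordinates
with \eqref{eq:count} and \eqref{eq:dim} gives
\[
 \sum_{X\in\C}2^{\dist(X,Y)/2}\,a_X=0 .
\]
This holds for every $Y\in\C$, so all the $a_X$ vanish by Lemma~\ref{lem:odd}.
\end{proof}

This proves Theorem~\ref{thm:intro}. It also recovers the criterion
of~\cite{Pai} for equality: $|\C|=2^n$ exactly when the indicators of the
codewords form a basis of $\R^V$. The coordinate subspaces give such a code for
every $n$ \cite[Theorem~6]{BEV}.

%=====================================================================
\section{Concluding remarks}
\label{sec:remarks}
%=====================================================================
Having no characters, the proof needs no group. Of the map
$X\mapsto X\boxplus Y$ we used only that it preserves distances and sends $Y$
to $0$. With $q$ in place of $2$, the determinant in Lemma~\ref{lem:odd} is
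congruent to $1$ modulo $q$, and the rest of the argument is unchanged. Thus
the indicators are independent for \emph{every code $\C\subseteq\PP_q(n)$ that
contains $0$ and on which the isometry group of $(\C,\dist)$ acts
transitively}. Indicators of subspaces are constant on the orbits of
$\F_q^\times$ on $\F_q^n$, so any such code satisfies
\[
 |\C|\le 1+\frac{q^n-1}{q-1}.
\]
For $n=3$ equality is attained for every $q$ by the code consisting of $0$ and
all two-dimensional subspaces. Its nonzero distances all equal $2$, so every
permutation of it is an isometry.

The requirement that $0$ be a codeword enters through \eqref{eq:dim}, and it
cannot be dropped: the graphs of all linear maps $\F_2^k\to\F_2^{n-k}$ form a
group of order $2^{k(n-k)}$ on which $\dist$ is translation invariant
\cite[Remark~2]{BEV}. The problem of classifying the binary linear subspace
codes of size $2^n$, raised in~\cite{Pai}, is not addressed by our argument.

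%=====================================================================
\end{document}
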